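\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the speed selection threshold\\ for single monostable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Xiao and Zhou proved that, along an increasing family of monostable
nonlinearities, the minimal traveling wave decays like a pure exponential at the
linear rate exactly when the parameter is at the threshold between linear and
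nonlinear speed selection. We give a short proof in which each implication comes
from one explicit smooth perturbation of the wave. The same two perturbations
work for local and for nonlocal diffusion, and no Tauberian theorem is needed.
The proof also removes one of the original hypotheses.
\end{abstract}

\section{Introduction}

The study of fronts invading an unstable state goes back to Fisher \cite{Fisher}
and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. For a monostable
nonlinearity $f$, the equation
\[
w_t=w_{xx}+f(w),\qquad t>0,\ x\in\R,
\]
has a minimal traveling wave speed $c^*\ge 2\sqrt{f'(0)}$, which is also the
spreading speed of compactly supported data \cite{AW}. The speed is
\emph{linearly selected} if equality holds, and \emph{nonlinearly selected}
otherwise. The KPP condition
\begin{equation}\label{kpp}
f(w)\le f'(0)w\quad\text{for all } w\in[0,1]
\end{equation}
is sufficient for linear selection, but not necessary. In the example
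$f(w;s)=w(1-w)(1+sw)$ of Hadeler and Rothe \cite{HR}, condition \eqref{kpp} holds
for $0\le s\le1$, whereas linear selection persists up to $s=2$. At this last
value the minimal wave is $1/(1+e^{\xi})$, and its tail lacks the factor $\xi$
that is present in the KPP case.

Criteria for nonlinear selection were obtained variationally by Lucia, Muratov
and Novaga \cite{LMN}, and for monotone semiflows by Ma and Ou \cite{MO}. For
fronts at the transition we refer to \cite{AHR,AHS}. Wu, Xiao and Zhou \cite{WXZ}
(see also \cite{WXZ22,WXZ24}) showed that the loss of the factor $\xi$
characterizes the transition in general, both for local and for nonlocal
diffusion. The purpose of this paper is to give a simpler proof of their two
theorems.

\subsection{Main results on the reaction-diffusion equation}

Let $\{f(\cdot;s)\}_{s\ge0}\subset C^2([0,1])$ satisfy the following conditions,
where primes on $f$ denote derivatives in $w$.
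\begin{itemize}
\item[(A1)] $f(0;s)=f(1;s)=0$, $f(\cdot;s)>0$ in $(0,1)$, $f'(1;s)<0$, and
$f'(0;s)=\gamma>0$ does not depend on $s$.
\item[(A2)] $f$, $f'$ and $f''$ are Lipschitz in $s$, with a constant $L_0$
independent of $w$.
\item[(A3)] $f(w;\hat s)>f(w;s)$ whenever $\hat s>s$ and $0<w<1$.
\end{itemize}
A \emph{wave} with speed $c$ for the parameter $s$ is a solution of
\begin{equation}\label{tw}
W''+cW'+f(W;s)=0,\qquad W'<0,\qquad W(-\infty)=1,\quad W(+\infty)=0.
\end{equation}
Put $c_0=2\sqrt\gamma$ and $\lambda=\sqrt\gamma$. (The normalization in
\cite{WXZ} is $\gamma=1$.) By \cite{AW}, there is $c^*(s)\ge c_0$ such that waves
exist if and only if $c\ge c^*(s)$. We write $W_s$ for any wave with speed
$c^*(s)$, and assume that both kinds of selection occur.
\begin{itemize}
\item[(A4)] For some $s_1>0$, $f(\cdot;s_1)$ satisfies \eqref{kpp}, so that
$c^*(s_1)=c_0$.
\item[(A5)] For some $s_2>s_1$, $c^*(s_2)>c_0$.
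\end{itemize}

\begin{theorem}\label{th:local}
Under (A1)--(A5), there is $s^*\in[s_1,s_2)$ such that
\begin{equation}\label{threshold}
c^*(s)=c_0\quad\text{for } 0\le s\le s^*,\qquad
c^*(s)>c_0\quad\text{for } s>s^*.
\end{equation}
Moreover, $s=s^*$ if and only if
\begin{equation}\label{pure}
W_s(\xi)=Be^{-\lambda\xi}+o(e^{-\lambda\xi})\quad\text{as }\xi\to+\infty,
\quad\text{for some } B>0.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{WXZ,WXZ24}, assumption (A3) also requires $f''(0;s)$ to be strictly
increasing in $s$. We do not need this. For instance, the family
$w(1-w)(1+sw^2)$ satisfies our (A1)--(A3), although $f''(0;s)\equiv-2$.
\end{remark}

\subsection{Main results on the nonlocal equation}

Next consider $w_t=J*w-w+f(w;s)$, where $J\ge0$ is even, vanishes outside an
interval $[-\ell,\ell]$, and has integral $1$. We keep the same letters for the
corresponding objects. A wave is now a solution of
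\begin{equation}\label{twnl}
J*W-W+cW'+f(W;s)=0,\qquad W'<0,\qquad W(-\infty)=1,\quad W(+\infty)=0.
\end{equation}
The linear speed is
\begin{equation}\label{c0}
c_0=\min_{\nu>0}\frac1\nu\Big(\int_\R J(y)e^{\nu y}\,dy-1+\gamma\Big)>0,
\end{equation}
and $\lambda$ denotes the minimizer. Again there is $c^*(s)\ge c_0$ such that
waves exist if and only if $c\ge c^*(s)$; see \cite{CDM,Yagisita}.

\begin{theorem}\label{th:nonlocal}
Assume (A1)--(A5), with $c_0$, $\lambda$, $c^*(s)$ and $W_s$ now referring to
\eqref{twnl}. Then \eqref{threshold} holds for some $s^*\in[s_1,s_2)$, and
\eqref{pure} holds if and only if $s=s^*$.
\end{theorem}

The proof in \cite{WXZ} obtains \eqref{pure} at $s^*$ from a super-solution made
of four pieces, matched at three corners and verified separately for the two
equations. For the converse it slides one wave over another, using their decay
rates at both ends, and then analyzes the tail of their difference. The tail of
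a nonlocal wave is found there by Ikehara's theorem, following Carr and Chmaj
\cite{CC}.

We use instead the perturbation $W-\eps e^{-\lambda\xi}h$ of a wave $W$, with
\[
h(\xi)=\int_0^\xi\exp\big(-ke^{-\lambda t/2}\big)\,dt
\qquad\text{or}\qquad h(\xi)=(1+\xi^2)^{1/4}.
\]
If the tail of $W$ contains the factor $\xi$, the first choice gives a
super-solution for all nearby parameters. If it does not, the second gives a
sub-solution with bounded positivity set for any larger parameter. Neither
uniqueness of waves nor their decay rate at $-\infty$ is used, and the only
result we quote about waves is the existence of $c^*(s)$.

The idea of subtracting $e^{-\lambda\xi}$ times a convex function of linear
growth in the leading edge is due to \cite{WXZ}; it is called slicing in
\cite{WXZ24}. We also use several familiar tools: Weinberger's recursion
\cite{Weinberger}, the sliding method \cite{BN}, corrections of size
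$\sqrt\xi\,e^{-\lambda\xi}$ in sub-solutions at the critical speed, and Taylor's
formula to compare a convolution operator with a second derivative.

Section~\ref{sec:local} proves Theorem~\ref{th:local}. Section~\ref{sec:nonlocal}
shows that the same argument proves Theorem~\ref{th:nonlocal}.

\section{Threshold of the reaction-diffusion equation}\label{sec:local}

\subsection{Preliminaries}

Let $S=\{s\ge0: c^*(s)=c_0\}$ be the set of parameters that admit a wave with
speed $c_0$. Write
\[
g(w;s)=f(w;s)-\gamma w,\qquad \cL U=U''+c_0U'+\gamma U,\qquad
N_s[U]=\cL U+g(U;s),
\]
and define $\cM h=e^{\lambda\xi}\cL(e^{-\lambda\xi}h)$. In this section
$\cM h=h''$; we keep the symbol $\cM$ for the sake of
Section~\ref{sec:nonlocal}. If $W$ is a wave with speed $c_0$ for $s$, and
$U=W-\eps e^{-\lambda\xi}h$, then
\begin{equation}\label{key}
N_s[U]=g(U;s)-g(W;s)-\eps e^{-\lambda\xi}\cM h
\qquad\text{wherever } 0\le U\le1.
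\end{equation}

For fixed $s$, abbreviate $g=g(\cdot;s)$. There are $C_0>0$ and $\theta\in(0,1)$
such that, for $0\le a\le b\le1$,
\begin{align}
|g(a)-g(b)|&\le C_0\,b\,(b-a),\label{g1}\\
g(a)&\ge g(b)\quad\text{if } b\ge\theta,\label{g2}\\
|f(a;\hat s)-f(a;s)|&\le L_0|\hat s-s|\,a^2\quad\text{for all }\hat s\ge0.\label{g3}
\end{align}
Indeed, \eqref{g1} and \eqref{g3} follow from $g(0;s)=g'(0;s)=0$ and (A2). For
\eqref{g2}, note that $g$ decreases on some interval $[\theta_0,1]$, while
$g\ge-\gamma\theta_0>g(1)$ on $[0,\theta_0]$. So any $\theta$ close enough to
$1$ will do.

The next two lemmas are classical for \eqref{tw}. We include proofs that carry
over to \eqref{twnl}.

\begin{lemma}\label{lem:exist}
\begin{itemize}
\item[(1)] The set $S$ is closed.
\item[(2)] Let $U\in C^2(\R)$ be positive, with $\liminf_{\xi\to-\infty}U>0$ and
$U(+\infty)=0$. If $N_s[U]\le0$ wherever $U\le1$, then $s\in S$.
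\end{itemize}
\end{lemma}

\begin{proof}
We may restrict $s$ to a bounded set and fix $\mu>0$ such that $\mu w+f(w;s)$ is
nondecreasing in $w$. Let $G>0$ be the Green function of
$\mu-c_0\partial_\xi-\partial_\xi^2$ on $\R$. For measurable $V:\R\to[0,1]$, set
\[
T_sV=G*\big(\mu V+f(V;s)\big).
\]
This is a continuous function with values in $[0,1]$. The map $T_s$ preserves
order, commutes with translations, and passes to pointwise limits in $(V,s)$.
Its fixed points solve $N_s[V]=0$, and $T_sa>a$ for constants $a\in(0,1)$.

Suppose that $\sigma_n\to s$ and that $V_n$ are nonincreasing functions with
limits $1$ at $-\infty$ and $0$ at $+\infty$, such that
$\|V_n-T_{\sigma_n}V_n\|_\infty\to0$. We claim that $s\in S$. Translate $V_n$ so
that it crosses the level $1/2$ at $0$. By Helly's theorem, a subsequence
converges pointwise to a nonincreasing $V=T_sV$, and $V(0)=1/2$ by continuity.
The limits $V(\mp\infty)$ are constant fixed points, hence equal to $1$ and $0$.
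The strong maximum principle gives $V'<0$. This proves the claim, and (1)
follows.

For (2), the minimum $\bar U=\min\{U,1\}$ of two super-solutions satisfies
$N_s[\bar U]\le0$ in the sense of distributions. Convolving with $G$ gives
$T_s\bar U\le\bar U$. For small $\eta>0$ we have
$\phi:=\eta\mathbf 1_{(-\infty,0]}\le\bar U$. The iterates of
$V\mapsto\max\{\phi,T_sV\}$, started at $\phi$, increase to a nonincreasing
function
\[
V_\eta=\max\{\phi,T_sV_\eta\}\le\bar U.
\]
Thus $0\le V_\eta-T_sV_\eta\le\eta$ and $V_\eta(+\infty)=0$. The constant
$a=V_\eta(-\infty)\ge\eta$ satisfies $a\ge T_sa$, so $a=1$. Now let $\eta\to0$
and apply the claim.
\end{proof}

Let $W$ be a wave and $u=e^{\lambda\xi}W$. We call $W$ \emph{slow} if $u(\xi)/\xi$
stays between two positive constants for large $\xi$, and \emph{fast} if $u$ has
a finite positive limit at $+\infty$. Thus \eqref{pure} says that $W_s$ is fast.

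\begin{lemma}\label{lem:tail}
A wave with speed $c_0$ is either slow or fast. A wave with speed $c>c_0$ is not
fast.
\end{lemma}

\begin{proof}
Put $v=u$ (in Section~\ref{sec:nonlocal}, $v$ will be a local average of $u$).
By the wave equation and \eqref{g1},
\begin{equation}\label{veq}
v''+(c-c_0)(u'-\lambda u)=-e^{\lambda\xi}g(W)=O(Wu),\qquad 0<u\le Cv.
\end{equation}
If $c>c_0$ and $u\to B>0$, then $(v'+(c-c_0)u)'\to(c-c_0)\lambda B>0$. Hence
$v'\to+\infty$, which is impossible because $v$ is bounded.

Let $c=c_0$. Then $|v''|\le CWv$ and $W\to0$. So $E=|v'|+\frac\lambda4v$
satisfies $E'\le\frac\lambda4E$ a.e.\ for large $\xi$, and $v=O(e^{\lambda\xi/4})$.
It follows that $|v''|\le Ce^{-\lambda\xi}v^2=O(e^{-\lambda\xi/2})$, and therefore
\[
v(\xi)=A\xi+B+\int_\xi^\infty(t-\xi)v''(t)\,dt=A\xi+B+o(1)
\]
for some constants $A,B$. If $A=B=0$, this formula shows that
$m(\xi)=\sup_{[\xi,\infty)}v$ satisfies $0<m\le Ce^{-\lambda\xi}m^2$ and $m\to0$,
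which is absurd. Since $v>0$, we conclude that
\begin{equation}\label{vtail}
v(\xi)=A\xi+B+o(1),\qquad\text{with } A>0\ \text{ or }\ A=0<B.
\end{equation}
As $u=v$, the wave is slow in the first case and fast in the second.
\end{proof}

\subsection{Construction of the super-solution}

\begin{proposition}\label{prop:super}
If $s$ admits a slow wave $W$ with speed $c_0$, then $\hat s\in S$ for all
$\hat s\ge0$ close to $s$.
\end{proposition}

\begin{proof}
Translate $W$ so that $W(0)=\theta$. For $k,\eps>0$, set
\[
h(\xi)=\int_0^\xi\exp\big(-ke^{-\lambda t/2}\big)\,dt,\qquad
U=W-\eps e^{-\lambda\xi}h.
\]
Then $0<h'<1$ and $h''=\frac{k\lambda}2e^{-\lambda\xi/2}h'>0$. In particular,
$0\le h\le\xi h'\le\xi$ for $\xi\ge0$. All we use about $\cM$ is that
\begin{equation}\label{M1}
\cM h\ge\kappa h''\quad\text{on }\R,\qquad
\text{with $\kappa>0$ independent of $k$}
\end{equation}
(here $\kappa=1$). Since $W$ is slow, both $\xi e^{\lambda\xi/2}W$ and
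$\xi e^{-\lambda\xi}/W$ are bounded on $[0,\infty)$. We can therefore fix $k$
large and $\eps$ small so that
\begin{equation}\label{choice}
C_0Wh\le C_0\,\xi Wh'\le\tfrac\kappa2h''\quad\text{and}\quad 0<U\le W
\qquad\text{for }\xi\ge0.
\end{equation}
For $\xi\le0$ we have $U\ge W\ge\theta$, and $U(-\infty)=+\infty$.

Wherever $U\le1$, we have $g(U)-g(W)\le\frac{\kappa\eps}2e^{-\lambda\xi}h''$.
Indeed, for $\xi\le0$ the left side is nonpositive by \eqref{g2}, and for
$\xi\ge0$ we use \eqref{g1} and \eqref{choice}. By \eqref{key}, \eqref{M1} and
\eqref{g3},
\[
N_{\hat s}[U]\le-\tfrac{\kappa\eps}2e^{-\lambda\xi}h''+L_0|\hat s-s|\,U^2
\qquad\text{wherever } U\le1.
\]
The set $\{U\le1\}$ lies in a half-line $[-R,\infty)$. There $e^{-\lambda\xi}h''$
is at least a positive multiple of $e^{-3\lambda\xi/2}$, while
$U^2=O(\xi^2e^{-2\lambda\xi})$ as $\xi\to+\infty$. So $N_{\hat s}[U]\le0$ on this
set when $|\hat s-s|$ is small, and Lemma~\ref{lem:exist}(2) gives $\hat s\in S$.
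\end{proof}

\subsection{Construction of the sub-solution}

\begin{proposition}\label{prop:sub}
If $s$ admits a fast wave $W$ with speed $c_0$, then $\hat s\notin S$ for every
$\hat s>s$.
\end{proposition}

\begin{proof}
Fix $\hat s>s$ and set
\[
h(\xi)=(1+\xi^2)^{1/4},\qquad U=W-\eps e^{-\lambda\xi}h<W.
\]
Since $W$ is fast, $\{U\ge0\}$ is compact for every $\eps>0$. We have
$h''\sim-\frac14|\xi|^{-3/2}$ as $|\xi|\to\infty$, so
\begin{equation}\label{M2}
|\xi|^{3/2}\cM h\ \text{ has a negative limit as } |\xi|\to\infty.
\end{equation}
Choose $R>0$, independent of $\eps$, such that
\[
W\ge\theta\ \text{ and }\ \cM h<0\quad\text{for }\xi\le-R,\qquad
C_0Wh<-\cM h\quad\text{for }\xi\ge R.
\]
If $|\xi|\ge R$ and $U(\xi)>0$, then $N_{\hat s}[U]\ge N_s[U]>0$ at $\xi$. This
follows from \eqref{key}, using \eqref{g2} on the left and \eqref{g1} on the
right. On $[-R,R]$, as $\eps\to0$, we have uniformly $U\to W>0$ and
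$N_{\hat s}[U]\to f(W;\hat s)-f(W;s)>0$. Hence we can fix $\eps$ so that
\begin{equation}\label{strict}
U(0)>0,\qquad N_{\hat s}[U]>0\quad\text{wherever } U>0.
\end{equation}

Suppose that $\hat s$ admits a wave $V$ with speed $c_0$. The inequality
$V(\cdot-a)\ge U$ holds on $\R$ for large $a$, and fails at $\xi=0$ for very
negative $a$. For the least $a$ for which it holds, compactness of $\{U\ge0\}$
gives a point $\xi_0$ with $U(\xi_0)=V(\xi_0-a)>0$. This is a global minimum point
of $V(\cdot-a)-U$, so
\begin{equation}\label{touch}
N_{\hat s}[U](\xi_0)\le N_{\hat s}[V(\cdot-a)](\xi_0)=0,
\end{equation}
contrary to \eqref{strict}.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}\label{sec:end}

\begin{proof}
By (A3), a wave with speed $c_0$ for $\hat s$ can serve as $U$ in
Lemma~\ref{lem:exist}(2) for every $s<\hat s$. As $S$ is closed, contains $s_1$
and omits $s_2$, we get $S=[0,s^*]$ with $s_1\le s^*<s_2$. This is
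\eqref{threshold}.

If $s=s^*$, then $W_s$ is not slow by Proposition~\ref{prop:super}, so it is fast
by Lemma~\ref{lem:tail}. If $s<s^*$, then $W_s$ is not fast by
Proposition~\ref{prop:sub} with $\hat s=s^*$. If $s>s^*$, then $c^*(s)>c_0$, and
$W_s$ is not fast by Lemma~\ref{lem:tail}.
\end{proof}

\section{Threshold of the nonlocal diffusion equation}\label{sec:nonlocal}

We now set $\cL U=J*U-U+c_0U'+\gamma U$, and define $S$, $N_s$, $\cM$, and slow
and fast waves as before. Formulas \eqref{key}--\eqref{g3} are unchanged. Waves
are of class $C^2$, by \eqref{twnl} and $c\ge c_0>0$.

\subsection{Preliminaries}

The point is that $\cM$ is still a second derivative, up to a local average.

\begin{lemma}\label{lem:K}
There is a finite positive measure $K$ on $[-\ell,\ell]$, giving positive mass to
both $[-\ell,0]$ and $[0,\ell]$, such that for all $h\in C^2(\R)$,
\begin{equation}\label{factor}
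\cM h(\xi)=\int_\R J(y)e^{\lambda y}\big[h(\xi-y)-h(\xi)\big]\,dy+c_0h'(\xi)
=(K*h'')(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda$ is the minimizer in \eqref{c0},
\[
c_0\lambda=\int_\R J(y)e^{\lambda y}\,dy-1+\gamma,\qquad
c_0=\int_\R yJ(y)e^{\lambda y}\,dy.
\]
The first relation gives the first equality in \eqref{factor}. By the second
relation and Taylor's formula,
\[
\cM h(\xi)=\int_\R\int_0^1J(y)e^{\lambda y}y^2(1-\tau)\,h''(\xi-\tau y)\,d\tau\,dy.
\]
Take for $K$ the image of $J(y)e^{\lambda y}y^2(1-\tau)\,d\tau\,dy$ under
$(\tau,y)\mapsto\tau y$.
\end{proof}

The strong maximum principle takes the following form, where $\supp J$ is the
support of the measure $J(y)\,dy$:
\begin{equation}\label{smp}
\text{if $Z\subset\R$ is closed and nonempty and $Z+\supp J\subset Z$, then $Z=\R$.}
\end{equation}
Indeed, $\supp J$ is symmetric and uncountable, so the finite sums of its
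elements form a dense subgroup of $\R$.

\begin{lemma}\label{lem:same}
Lemmas~\ref{lem:exist} and \ref{lem:tail} hold for \eqref{twnl}.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:exist} applies with
\[
T_sV=G*\big(J*V+\mu V+f(V;s)\big),\qquad
G(\xi)=c_0^{-1}e^{(\mu+1)\xi/c_0}\,\mathbf 1_{\{\xi<0\}},
\]
where $G$ is the Green function of $\mu+1-c_0\partial_\xi$. The inequality
$N_s[\bar U]\le0$ holds a.e.\ because $J*\bar U\le\min\{J*U,1\}$. To see that
$V'<0$, note that at a zero of $V'\le0$ we have $V''=0$, and hence $J*V'=0$ by
the differentiated equation. By \eqref{smp}, the existence of such a zero would
make $V$ constant.

In the proof of Lemma~\ref{lem:tail}, take $v=K*u$, so that $v''=\cM u$. Since
$W$ is decreasing, $u(\xi-t)\ge e^{-\lambda\ell}u(\xi)$ for $0\le t\le\ell$, and
$u(\xi+\ell-t)\le e^{2\lambda\ell}u(\xi)$ for $|t|\le\ell$. Integrating against
$K$ gives
\begin{equation}\label{uv}
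C^{-1}v(\xi+\ell)\le u(\xi)\le Cv(\xi).
\end{equation}
Thus \eqref{veq} holds, and the proof is unchanged up to and including
\eqref{vtail}. If $A>0$, then $W$ is slow by \eqref{uv}.

Let $A=0<B$. Then $u$ is bounded by \eqref{uv}, $\cM u\to0$ at $+\infty$ by
\eqref{veq}, and $u'$ is bounded for large $\xi$ by \eqref{factor}. Let $m$ be the
upper or the lower limit of $u$ at $+\infty$, and choose $\xi_n\to+\infty$ with
$u(\xi_n)\to m$. Along a subsequence, $u(\cdot+\xi_n)$ converges locally uniformly
to a function $z$ with a global extremum $z(0)=m$. By \eqref{factor}, the
derivatives converge too, so $z\in C^1$ and
\[
\int_\R J(y)e^{\lambda y}\big[z(\xi-y)-z(\xi)\big]\,dy+c_0z'(\xi)=0.
\]
If $z(\xi)=m$, then $z'(\xi)=0$, and so $z=m$ on $\xi+\supp J$. By \eqref{smp},
$z\equiv m$, whence $B=\lim v(\xi_n)=mK(\R)$. The upper and lower limits of $u$
are therefore both equal to $B/K(\R)>0$, and $W$ is fast.
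\end{proof}

\subsection{Proof of Theorem \ref{th:nonlocal}}

\begin{proof}
Apart from Lemma~\ref{lem:exist}, the proofs of Propositions~\ref{prop:super} and
\ref{prop:sub} use the form of the diffusion only in \eqref{M1}, \eqref{M2} and
\eqref{touch}. We check these three statements.

For the function $h$ of Proposition~\ref{prop:super}, $h''$ is positive and
$e^{\lambda\xi/2}h''=\frac{k\lambda}2h'$ is increasing. Hence
$h''(\xi-t)\ge e^{-\lambda\ell/2}h''(\xi)$ for $-\ell\le t\le0$, and \eqref{factor}
gives \eqref{M1} with $\kappa=e^{-\lambda\ell/2}K([-\ell,0])$.

For the function $h$ of Proposition~\ref{prop:sub}, the compact support of $K$
gives $|\xi|^{3/2}K*h''\to-\frac14K(\R)$ as $|\xi|\to\infty$. This is \eqref{M2}.

Finally, $D=V(\cdot-a)-U$ is nonnegative on $\R$ and vanishes at $\xi_0$. So
$D'(\xi_0)=0$ and $J*D(\xi_0)\ge0$, which gives \eqref{touch}.

Both propositions thus hold for \eqref{twnl}. Together with
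Lemma~\ref{lem:same}, they yield the theorem exactly as in \S\ref{sec:end}.
\end{proof}

\end{document}
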